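\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{question}{Question}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[On the $4/3$ bound and Noether's formula]{On the $4/3$ bound for plane curve singularities and Noether's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Almir\'on's theorem that the Milnor and Tjurina numbers of an isolated plane curve singularity satisfy $\mu/\tau<4/3$. It uses the chain rule, a count of monomials and Max Noether's formula for intersection numbers. For a singularity of multiplicity $m$ it yields $4\tau-3\mu\geq 2m-3$.
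\end{abstract}
\maketitle

\section{Introduction}

Let $\OO=\C\{x,y\}$, with maximal ideal $\m$, and let $f\in\m^2$ be reduced, so that $f=0$ is a plane curve germ with an isolated singular point. Its Milnor and Tjurina numbers are
\[
\mu:=\dim_\C\frac{\OO}{(f_x,f_y)},\qquad \tau:=\dim_\C\frac{\OO}{(f,f_x,f_y)}.
\]
The quotient $\mu/\tau$ is at least $1$, and K.~Saito \cite{saito} showed that the value $1$ characterizes quasihomogeneous germs. In the other direction, Liu \cite{liu} deduced $\mu/\tau\leq 2$ from the Brian\c{c}on--Skoda theorem. Dimca and Greuel found curves whose quotient approaches $4/3$, which led them to the following question.

\begin{question}[{\cite[Question 4.2]{dg}}]\label{q:dg}
Does every isolated plane curve singularity satisfy $\mu/\tau<4/3$?
\end{question}

After several partial results \cite{aabm,ab,gh,wang}, Almir\'on \cite{almiron} gave a positive answer by means of the geometric genus of surface singularities. Ma and Zuo \cite{mz} have recently given a second proof, as part of a theorem in all dimensions, by passing through positive characteristic. We recall both arguments in Section \ref{sec:dg}.

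The purpose of this paper is to answer Question \ref{q:dg} with the tools of a first course on plane curves. We prove (Theorem \ref{thm:main}) that
\[
4\tau-3\mu\geq 2m-3>0,\qquad m=\ord f,
\]
with no restriction on the branches. The idea is to replace $(f,f_x,f_y)$ by any triple $(f,g,h)$ in which $f$ vanishes along every arc at least as fast as the pair $g,h$. This class of triples is stable under blowing up. If $g$ and $h$ have order $d$, one blow-up lowers the colength of $(g,h)$ by exactly $d^2$, and the colength of $(f,g,h)$ by at least $3d^2/4$. The first fact is Noether's formula, the only result that our proof quotes. The second is proved in Section \ref{sec:blowup} by counting monomials. An induction finishes the proof in Section \ref{sec:dg}, and Section \ref{sec:examples} discusses sharpness.

\section{Remarks on colengths under one blow-up}\label{sec:blowup}

All dimensions are taken over $\C$. We write $\ell(I):=\dim\OO/I$ for an ideal $I\subset\OO$, and $\ell_p$ for the corresponding colength in the ring $\OO_p$ of holomorphic germs at a point $p$. Note that $\ell(\m^k)=\binom{k+1}{2}$ for all $k\geq0$.

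Throughout this section, $g,h\in\OO$ are coprime germs of the same order $d\geq 1$, not necessarily reduced. We choose linear coordinates so that $x$ does not divide the initial form of $g$. In the chart $\pi(x,t)=(x,xt)$ of the blow-up of the origin, the strict transforms
\[
g':=\frac{g(x,xt)}{x^d},\qquad h':=\frac{h(x,xt)}{x^d}
\]
are holomorphic near the line $E=\{x=0\}$. By the choice of coordinates, $g'(0,t)$ is a polynomial of degree $d$, and the strict transform of $g=0$ meets the exceptional divisor only in this chart. Let $P$ be the finite, possibly empty, set of common zeros of $g'$ and $h'$ on $E$. The classical formula for the intersection number of two curves then reads as follows.

\begin{theorem}[{M. Noether, see \cite[Section 3.3]{casas}}]\label{thm:noether}
With this notation,
\[
\ell(g,h)=d^2+\sum_{p\in P}\ell_p(g',h').
\]
\end{theorem}

We need a counterpart for three generators. The parameter $\eps$ below serves only to make the final inequality strict.

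\begin{lemma}\label{lem:blowup}
Let $\eps\in\{0,1\}$, let $f\in\m^{d+\eps}$ and put $f':=f(x,xt)/x^{d+\eps}$. Then
\[
\ell(f,g,h)\geq\frac{3d^2+\eps(2d-1)}{4}+\sum_{p\in P}\ell_p(f',g',h').
\]
\end{lemma}

\begin{proof}
Put $n=\lfloor (d+\eps)/2\rfloor$, so that $n\geq\eps$, and consider
\[
T=(f,g,h),\qquad Q=\m^{n-\eps}f+\m^ng+\m^nh,\qquad B=\bigoplus_{p\in P}\frac{\OO_p}{(f',g',h')}.
\]
Then $Q\subset T\cap\m^{d+n}$, and $B$ has finite dimension by Theorem \ref{thm:noether}. The generators of $T$ define a surjection $\OO/\m^{n-\eps}\oplus(\OO/\m^n)^2\to T/Q$, whence
\begin{equation}\label{eq:upper}
\dim T/Q\leq 3\binom{n+1}{2}-\eps n.
\end{equation}

Next, the linear map
\[
\varphi:\m^{d+n}\longrightarrow B,\qquad u\longmapsto\frac{u(x,xt)}{x^{d+n}},
\]
vanishes on $Q$, because it takes the three summands of $Q$ to multiples of $f'$, $g'$ and $h'$. We claim that $\varphi$ is onto. By the Chinese remainder theorem, $B/xB$ is a quotient of $\C[t]/(g'(0,t))$, so it is spanned by $1,t,\dots,t^{d-1}$. Since $x$ is nilpotent in $B$, the monomials $x^it^j$ with $i\geq0$ and $0\leq j<d$ span $B$. As $x^it^j=\varphi(x^{d+n+i-j}y^j)$, the claim follows. Hence
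\begin{equation}\label{eq:lower}
\ell(Q)=\ell(\m^{d+n})+\dim\m^{d+n}/Q\geq\binom{d+n+1}{2}+\dim B.
\end{equation}

Subtracting \eqref{eq:upper} from \eqref{eq:lower} gives
\[
\ell(T)-\dim B\geq\frac{d(d+1)}{2}+n(d+\eps-1-n).
\]
The two factors of the last product differ by at most $1$, so four times their product is at least $(d+\eps-1)^2-1$. Therefore
\[
4\big(\ell(T)-\dim B\big)\geq 2d(d+1)+(d+\eps-1)^2-1=3d^2+\eps(2d-1).\qedhere
\]
\end{proof}

Both halves of this argument have precedents. Bounding a length by a count of generators, as in \eqref{eq:upper}, and then optimizing a cut-off is a standard device in Hilbert--Kunz theory; see Hanes \cite{hanes} and the estimates used in \cite{mz}. Counts of this kind also give the least Tjurina number for a fixed multiplicity; see Hu, Yau, Yu and Zuo \cite[Section 6.2]{hyyz}, who attribute the count for plane germs to Eriksson. Following a colength through blow-ups, as in \eqref{eq:lower}, goes back to the Hoskin--Deligne formula for complete ideals \cite[Chapter 14]{hs}. Lemma \ref{lem:blowup} combines the two, so that the count retains the term $\dim B$ and can be iterated.

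\section{The question of Dimca and Greuel}\label{sec:dg}

Almir\'on and Blanco \cite{ab} answered Question \ref{q:dg} for semi-quasi-homogeneous germs and for branches with one Puiseux pair. Arbitrary branches were treated by Alberich-Carrami\~nana, Almir\'on, Blanco and Melle-Hern\'andez \cite{aabm}, by Genzmer and Hernandes \cite{gh} and by Wang \cite{wang}. These three papers already work along a sequence of blow-ups, and the idea that $4\tau-3\mu$ should be monotone along it is Wang's. They depend, however, on Genzmer's results on the moduli of a branch.

For the general case, Almir\'on \cite{almiron} passes to the surface $z^2+f(x,y)=0$ and its geometric genus $p_g$. The work is then done by two theorems on surface singularities, Wahl's inequality $\mu-\tau\leq 2p_g$ \cite{wahl} and Tomari's inequality $8p_g<\mu$ \cite{tomari}. Ma and Zuo \cite{mz} compare the Hilbert--Samuel and Hilbert--Kunz multiplicities of the Tjurina ideal in positive characteristic, exclude equality by a further asymptotic estimate, and transfer the result to characteristic zero.

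The proof of Ma and Zuo is the closest to ours, since it also exploits the fact that the Tjurina ideal is obtained from a parameter ideal by adding one integral element. In particular, the analogue in positive characteristic of the case $\eps=0$ of Proposition \ref{prop:triples} follows from the estimate that they use. With Lemma \ref{lem:blowup} at hand we need no Frobenius powers, limits or change of characteristic. Unlike theirs, our argument is confined to two variables.

\begin{defin}
An \emph{arc} at a point $p\in\C^2$ is a nonconstant holomorphic germ $\gamma:(\C,0)\to(\C^2,p)$. For $u,v\in\OO_p$ we put
\[
\nu_\gamma(u):=\ord(u\circ\gamma)\in\mathbb{Z}_{\geq0}\cup\{\infty\},\qquad
\nu_\gamma(u,v):=\min\{\nu_\gamma(u),\nu_\gamma(v)\}.
\]
\end{defin}

\begin{proposition}\label{prop:triples}
Let $g,h\in\m$ be coprime, let $d=\min\{\ord g,\ord h\}$ and let $\eps\in\{0,1\}$. Suppose that $f\in\OO$ satisfies
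\begin{equation}\label{eq:arcs}
\nu_\gamma(f)\geq\nu_\gamma(g,h)+\eps\,\nu_\gamma(x,y)
\end{equation}
for every arc $\gamma$ at the origin. Then
\[
4\,\ell(f,g,h)\geq 3\,\ell(g,h)+\eps(2d-1).
\]
\end{proposition}

\begin{proof}
We use strong induction on $\ell(g,h)$. If $g$ and $h$ have different orders, we replace the one of larger order by $g+h$. This changes neither the ideals nor \eqref{eq:arcs}. After a linear change of coordinates we are in the setting of Section \ref{sec:blowup}. Applied to a general line, \eqref{eq:arcs} gives $f\in\m^{d+\eps}$, so $f'=f(x,xt)/x^{d+\eps}$ is holomorphic near $E$.

We claim that every arc $\delta(s)=(x(s),t(s))$ at a point $p\in P$ satisfies
\begin{equation}\label{eq:arcs2}
\nu_\delta(f')\geq\nu_\delta(g',h').
\end{equation}
If $x(s)\not\equiv0$, then $\gamma=\pi\circ\delta$ is an arc at the origin with $\nu_\gamma(x,y)=\ord x(s)$. Subtracting $(d+\eps)\ord x(s)$ from both sides of \eqref{eq:arcs} gives \eqref{eq:arcs2}. If an arc $\delta=(0,t(s))$ violated \eqref{eq:arcs2}, then so would the arc $(s^k,t(s))$ for $k>\nu_\delta(f')$, since the two agree modulo $s^k$. We have just excluded this, so the claim holds.

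Thus, at each $p\in P$, the triple $(f',g',h')$ satisfies \eqref{eq:arcs} with $\eps=0$. By Theorem \ref{thm:noether} we have $\ell_p(g',h')<\ell(g,h)$; in particular $g'$ and $h'$ are coprime in $\OO_p$. The induction hypothesis gives $4\,\ell_p(f',g',h')\geq3\,\ell_p(g',h')$. Now Lemma \ref{lem:blowup} and Theorem \ref{thm:noether} yield
\[
4\,\ell(f,g,h)\geq 3d^2+\eps(2d-1)+3\sum_{p\in P}\ell_p(g',h')=3\,\ell(g,h)+\eps(2d-1).
\]
This also covers the initial case $\ell(g,h)=1$, where $P$ is empty.
\end{proof}

The answer to Question \ref{q:dg} now follows from the chain rule.

\begin{theorem}\label{thm:main}
Every isolated plane curve singularity of multiplicity $m\geq2$ satisfies $4\tau-3\mu\geq 2m-3$. In particular,
\[
\frac{\mu}{\tau}<\frac{4}{3}.
\]
\end{theorem}

\begin{proof}
Let $f\in\m^2$ be a reduced equation. The derivatives $f_x,f_y\in\m$ are coprime because the singularity is isolated, and the smaller of their orders is $d=m-1$. Along an arc $\gamma(s)=(x(s),y(s))$ at the origin we have
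\[
\frac{d}{ds}(f\circ\gamma)=(f_x\circ\gamma)\,\frac{dx}{ds}+(f_y\circ\gamma)\,\frac{dy}{ds}.
\]
The series $f\circ\gamma$, $x(s)$ and $y(s)$ vanish at $s=0$, so comparing orders gives
\[
\nu_\gamma(f)-1\geq\nu_\gamma(f_x,f_y)+\nu_\gamma(x,y)-1.
\]
This is \eqref{eq:arcs} for $g=f_x$, $h=f_y$ and $\eps=1$. By Proposition \ref{prop:triples},
\[
4\tau\geq3\mu+2(m-1)-1>3\mu.\qedhere
\]
\end{proof}

The proof also explains the constant. To leading order, Lemma \ref{lem:blowup} compares the $(d+n)^2/2$ monomials of degree less than $d+n$ with the $3n^2/2$ linear relations that three generators of order $d$ can impose on them. The difference is largest at $n=d/2$, where it equals $3d^2/4$. With two generators the maximum is $d^2$, the term in Noether's formula, and $4/3$ is the ratio of these two maxima.

\section{Sharpness of the bounds}\label{sec:examples}

We close with two known families, which are not needed for the proof. The first shows that the strict inequality cannot be obtained from \eqref{eq:arcs} with $\eps=0$.

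\begin{ex}
For $k\geq1$, take $f=x^ky^k$, $g=x^{2k}$ and $h=y^{2k}$. Since $f^2=gh$, condition \eqref{eq:arcs} holds with $\eps=0$. Here $\ell(f,g,h)=3k^2$ and $\ell(g,h)=4k^2$, so equality holds in Proposition \ref{prop:triples}. Ma and Zuo \cite[Section 3]{mz} observe that this ideal is a Tjurina ideal when the ground field has prime characteristic $k$.
\end{ex}

The second recovers the observation of Dimca and Greuel \cite[Example 4.1]{dg} that $4/3$ cannot be lowered. It also shows that a term linear in $m$ is of the right order in Theorem \ref{thm:main}. These curves were studied by Canino, Gimigliano and Id\`a; see \cite[Section 6.2]{hyyz}.

\begin{ex}
Let $m=2k+1\geq3$ and $f=x^m+y^m+x^{k+1}y^{k+1}$. The initial forms of $f_x$ and $f_y$ are $mx^{2k}$ and $my^{2k}$, so $\mu=4k^2$. Moreover,
\[
xf_x+yf_y-mf=x^{k+1}y^{k+1}.
\]
The ideal of initial forms of $(f,f_x,f_y)$ thus contains $x^{2k}$, $y^{2k}$ and $x^{k+1}y^{k+1}$, whence $\tau\leq4k^2-(k-1)^2$. Together with Theorem \ref{thm:main}, this gives
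\[
2m-3\leq4\tau-3\mu\leq4m-8.
\]
Since $\mu=(m-1)^2$, the quotient $\mu/\tau$ tends to $4/3$ as $m\to\infty$.
\end{ex}

\end{document}
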